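\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\GH}{\mathfrak H}
\newcommand{\GS}{\mathfrak S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BR}{\mathbf R}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Wave operators in Smilansky's model]
{Smilansky's model with several oscillators: wave operators via
Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

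\begin{abstract}
Smilansky's model couples a quantum graph to $K$ harmonic oscillators.
For two oscillators on the line, Evans and Solomyak proved that the
wave operators exist and are complete for the pair formed by the
Hamiltonian and its Dirichlet decoupling. We give a short proof of this
theorem for all values of the coupling constants, together with the
self-adjointness and the trace class property on which it rests. Our
tools are Green's formula and an interior estimate for the operator
$-d^2/dx^2+r$. The argument applies to any $K$ and to any graph with
finitely many edges.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

The ``irreversible quantum graph'' of Smilansky \cite{SM} consists of a
particle on a metric graph $\G$ and $K$ harmonic oscillators, which the
particle meets at the points $o_1,\ldots,o_K$. Its Hamiltonian $\BA_\a$
acts in $L^2(\G\times\R^K)$ by the formula
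\begin{equation}\label{expr}
\CA U=-U''_{x^2}+\sum_{i=1}^K\frac{\nu_i^2}2
\bigl(-U''_{q_i^2}+q_i^2U\bigr),\qquad \nu_i>0,
\end{equation}
on functions subject to the matching conditions
\begin{equation}\label{match}
[U'_x](o_i,\mathbf q)=\a_iq_iU(o_i,\mathbf q),\qquad \a_i\in\R,\quad
i=1,\ldots,K.
\end{equation}
Here $[U'_x]$ is the sum of the outgoing derivatives. For large
$|\a_i|$ the operator is not bounded from below, and a new branch of
absolutely continuous (a.c.) spectrum appears.

For $K=1$ the spectrum was analysed by Solomyak \cite{S1,S3} and by
Naboko and Solomyak \cite{NS}. Evans and Solomyak \cite{ES} treated two
oscillators on the line. They compared $\BA_\a$ with the operator
$\BA^\circ_\a$ in which the oscillators are separated by a Dirichlet
condition at $x=0$. Their main theorem is that this pair has complete
wave operators. It follows, by a theorem of Kato, from the fact that the
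cubes of the two resolvents differ by a trace class operator.

The proof in \cite{ES}, which is the only one we know of, constructs
both resolvents. The matching conditions are rewritten as an infinite
linear system, close to an orthogonal sum of Jacobi matrices. The
invertibility of this system gives self-adjointness and a formula for
the resolvent. A second formula is derived for $\BA^\circ_\a$, the two
are compared factor by factor, and finally the mixed terms in the
difference of the cubes are estimated.

\vskip0.2cm
In the present paper none of these steps is needed. The idea is as
follows. By Green's formula, the difference of the resolvents is
expressed through boundary values at $x=0$. Near this point both
operators act on each Hermite coefficient separately, as $-d^2/dx^2+r$,
where $r$ is the energy of the oscillators. So the boundary values obey
a scalar interior estimate, whatever happens at the points $o_i$. It
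shows that each Hermite mode contributes to the difference of the cubes
three operators of rank at most one and of norm $O(r^{-3})$. About the
resolvents themselves we need to know only that they are bounded. The
same Green's formula yields self-adjointness.

\vskip0.2cm
The ingredients have a history. The operator $\BA^\circ_\a$ and the use
of Kato's theorem are taken from \cite{ES}. So is the final count of
rank one operators, which is made there for $\a=0$ from explicit
kernels. Deducing trace class properties of resolvent power differences
from regularity near the boundary is a classical method for elliptic
operators. It goes back to Birman \cite{B}; see Behrndt, Langer and
Lotoreichik \cite{BLL} for a version based on factorization through
boundary values. We justify Green's formula by the argument behind
Carleman's test for Jacobi matrices \cite[Chapter VII]{Be}. That test
was applied to point interactions in \cite{KM}, and the partial sums
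which we use occur, for formal eigenfunctions and $K=1$, in
\cite[Lemma 1]{G}.

In sections \ref{st}--\ref{pr} we work in the setting of \cite{ES}. The
extension to other graphs and to any $K$ was expected in \cite{ES}, and
for the circle it was adopted as an assumption by Guarneri \cite{G}. We
obtain it in section \ref{gen}.

\vskip0.2cm
As for notation, $\N_0=\N\cup\{0\}$, $x_\pm=\max(\pm x,0)$, and
$[f](o)=f(o+)-f(o-)$ for a function on the line. Scalar products are
linear in the first argument. The trace class is denoted by $\GS_1$,
and the multiplicity function of the a.c. spectrum by $\gm_{a.c.}$.

\section{Setting of the problem. Results}\label{st}

\subsection{The operators $\BA_\a$ and $\BA^\circ_\a$.}
Let $\G=\R$ and $K=2$. The oscillators are placed at $x=\pm1$, and their
variables and parameters are $q_\pm$, $\nu_\pm$, $\a_\pm$. We expand
$U\in\GH=L^2(\R^3)$ in the normalized Hermite functions,
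\[
U=\sum_{k=(m,n)\in\N_0^2}u_k(x)\chi_m(q_+)\chi_n(q_-),
\]
and write $U\sim\{u_k\}$, $(U)_k=u_k$ and $|k|=m+n$. Then
$\|U\|^2=\sum\|u_k\|^2$, and \eqref{expr} becomes
$\CA U\sim\{L_ku_k\}$, where
\[
L_k=-\frac{d^2}{dx^2}+r_k,\qquad
r_k=\nu_+^2(m+\tfrac12)+\nu_-^2(n+\tfrac12)\asymp1+|k|.
\]
Since $\sqrt2\,q\chi_m=\sqrt{m+1}\,\chi_{m+1}+\sqrt m\,\chi_{m-1}$, the
conditions \eqref{match} take the form
\begin{equation}\label{mc}
[u'_k](\pm1)=\sum_l b^\pm_{kl}u_l(\pm1).
\end{equation}
The matrices $b^\pm$ are real and symmetric. Their entries are
\begin{align*}
b^+_{kl}&=\a_+\sqrt{(m+1)/2}&&\text{if }\{k,l\}=\{(m,n),(m+1,n)\},\\
b^-_{kl}&=\a_-\sqrt{(n+1)/2}&&\text{if }\{k,l\}=\{(m,n),(m,n+1)\},
\end{align*}
and zero otherwise.

We call a function \emph{piecewise $H^2$} if it belongs to $H^2$ on each
of the four intervals of $\R\setminus\{0,\pm1\}$. The expression $L_k$
is applied to such a function on each interval separately.

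\begin{defn}\label{def}
Consider the elements $U\sim\{u_k\}\in\GH$ such that all $u_k$ are
continuous and piecewise $H^2$, $\sum\|L_ku_k\|^2<\infty$, and
\eqref{mc} holds. Those with $[u'_k](0)=0$ for all $k$ form the set
$\CD_\a$. Those with $u_k(0)=0$ for all $k$ form the set
$\CD^\circ_\a$. The operators $\BA_\a$ and $\BA^\circ_\a$ are given by
$\CA$ on $\CD_\a$ and $\CD^\circ_\a$ respectively.
\end{defn}

These are the operators of \cite{ES}, and the three theorems of this
section were first proved there. In all of them $\a_\pm\in\R$ and
$\nu_\pm>0$ are arbitrary.

\begin{thm}\label{sa}
Both $\BA_\a$ and $\BA^\circ_\a$ are self-adjoint.
\end{thm}

\subsection{Wave operators and the a.c. spectrum.}
Here is the main theorem.

\begin{thm}\label{main}
The wave operators $W_\pm(\BA_\a,\BA^\circ_\a)$ and
$W_\pm(\BA^\circ_\a,\BA_\a)$ exist, are isometric on the corresponding
a.c. subspaces, and are complete. Hence the a.c. parts of $\BA_\a$ and
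$\BA^\circ_\a$ are unitarily equivalent.
\end{thm}

Let us recall its use. In $\BA^\circ_\a$ the two half-lines are
independent, and on each of them one of the indices $m,n$ separates. Let
$\BB_\pm$ be the one-oscillator operator on $\R_\pm$ with parameters
$\a_\pm,\nu_\pm$ and the Dirichlet condition at $0$. Then
$\BA^\circ_\a$ is the orthogonal sum of the operators
$\BB_\pm+\nu_\mp^2(n+\frac12)$, $n\in\N_0$, and Theorem \ref{main} gives
\[
\gm_{a.c.}(\lambda;\BA_\a)=\sum_\pm\sum_{n\in\N_0}
\gm_{a.c.}\bigl(\lambda-\nu_\mp^2(n+\tfrac12);\BB_\pm\bigr)
\quad\text{for a.e. }\lambda.
\]
The terms on the right are known from \cite{NS,S3}. Substituting them,
one gets the description of the a.c. spectrum in \cite[section 2]{ES}.

From scattering theory we take the same single result as \cite{ES}. It
is due to Kato \cite{K}; see also \cite[section 1]{Y}.

\begin{prop}\label{kato}
If $\BA,\BA^\circ$ are self-adjoint, $p\in\N$, and
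$(\BA-\L)^{-p}-(\BA^\circ-\L)^{-p}\in\GS_1$ for every
$\L\in\C\setminus\R$, then $W_\pm(\BA,\BA^\circ)$ and
$W_\pm(\BA^\circ,\BA)$ exist, are isometric on the a.c. subspaces, and
are complete.
\end{prop}

Thus Theorem \ref{main} follows from Theorem \ref{sa} and the next
statement.

\begin{thm}\label{tr}
If $\L\in\C\setminus\R$, then
$(\BA_\a-\L)^{-3}-(\BA^\circ_\a-\L)^{-3}\in\GS_1$.
\end{thm}

Theorems \ref{sa} and \ref{tr} are proved in sections \ref{self} and
\ref{pr}. The constants $C$ below may depend on $\a$, $\nu$, $\L$ and on
the powers of the operators involved, but never on $k$, $N$ or the
functions being estimated.

\section{Auxiliary material: two lemmas}\label{au}

\subsection{Boundary values at $x=0$.}

\begin{lem}\label{bv}
Let $j\in\N$, $V\sim\{v_k\}\in\Dom\BA_\a^j$ and
$U\sim\{u_k\}\in\Dom(\BA^\circ_\a)^j$. Then
\begin{align}
|v_k(0)|&\le Cr_k^{1/4-j}\bigl(\|L_k^jv_k\|+\|v_k\|\bigr),\label{bv0}\\
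|[u'_k](0)|&\le Cr_k^{3/4-j}\bigl(\|L_k^ju_k\|+\|u_k\|\bigr).\label{bv1}
\end{align}
\end{lem}

\begin{proof}
We drop the index $k$. The functions $v,Lv,\ldots,L^{j-1}v$ lie in
$H^2(-1,1)$, so $v\in H^{2j}(-1,1)$. The functions
$u,Lu,\ldots,L^{j-1}u$ lie in $H^2(0,1)$ and vanish at $0$, so the odd
extension of $u|_{(0,1)}$ belongs to $H^{2j}(-1,1)$. The same holds for
$u|_{(-1,0)}$. It is therefore enough to show that for
$w\in H^{2j}(-1,1)$ and $s=0,1$
\begin{equation}\label{inter}
|w^{(s)}(0)|\le Cr^{1/4+s/2-j}
\bigl(\|L^jw\|_{L^2(-1,1)}+\|w\|_{L^2(-1,1)}\bigr).
\end{equation}
By density we may assume that $w$ is smooth.

Let $E$ be the convolution of $j$ copies of $\frac12e^{-|x|}$. It lies
in $H^1(\R)$, equals $e^{-|x|}$ times a polynomial in $|x|$, and
satisfies $(1-d^2/dx^2)^jE=\delta$. For $E_r(x)=r^{1/2-j}E(r^{1/2}x)$
this gives
\[
L^jE_r=\delta,\qquad \|E_r^{(s)}\|=r^{1/4+s/2-j}\|E^{(s)}\|.
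\]
Fix a real $\eta\in C_0^\infty(-1,1)$ with $\eta=1$ on
$[-\frac12,\frac12]$. Then $L^j(\eta E_r^{(s)})=\delta^{(s)}+\rho$,
where $\rho$ is smooth and supported in $\frac12\le|x|<1$. By the
Leibniz rule, $|\rho|$ is bounded by $Ce^{-\sqrt r/2}$ times a fixed
power of $r$. Applying the last identity to $w$, we get
\[
(-1)^sw^{(s)}(0)=\int\eta E_r^{(s)}L^jw\,dx-\int\rho w\,dx .
\]
Since $r\ge r_{(0,0)}>0$, the Cauchy--Schwarz inequality yields
\eqref{inter}.
\end{proof}

\subsection{Green's formula.}
For piecewise $H^2$ functions $u,v$, continuous or not, integration by
parts gives
\begin{equation}\label{parts}
(L_ku,v)-(u,L_kv)=\sum_{o\in\{0,\pm1\}}[u'\ov v-u\ov{v'}](o).
\end{equation}
We show that the points $\pm1$ drop out after summation over $k$.

\begin{lem}\label{green}
For $U,V\in\CD_\a\cup\CD^\circ_\a$ one has
\begin{equation}\label{gr}
(\CA U,V)-(U,\CA V)=\sum_k
\Bigl([u'_k](0)\ov{v_k(0)}-u_k(0)\ov{[v'_k](0)}\Bigr).
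\end{equation}
\end{lem}

\begin{proof}
If $U,V$ lie in the same domain, all terms of the series vanish.
Otherwise the series converges absolutely, by Lemma \ref{bv} with $j=1$.

Sum \eqref{parts}, with $u=u_k$ and $v=v_k$, over $|k|\le N$. By
\eqref{mc}, the point $\pm1$ contributes
\[
\Phi^\pm_N=\sum_{|k|\le N}\sum_l b^\pm_{kl}
\bigl(u_l\ov{v_k}-u_k\ov{v_l}\bigr)(\pm1).
\]
The summand is antisymmetric in $k,l$. So only the pairs with $|k|=N$,
$|l|=N+1$ remain, and each index occurs in at most one such pair with
$b^\pm_{kl}\ne0$.

For $u\in H^2(I)$, where $I$ is an interval of length $h$, the rescaled
Sobolev inequality reads
$\sup_I|u|^2\le C(h^{-1}\|u\|^2+h^3\|u''\|^2)$. Taking $h=r_k^{-1/2}$,
$I=\pm(1,1+h)$ and using $u_k''=r_ku_k-L_ku_k$, we find
\begin{equation}\label{sob}
|u_k(\pm1)|^2\le Cr_k^{1/2}\bigl(\|u_k\|^2+\|L_ku_k\|^2\bigr),
\end{equation}
and likewise for $v_k$. As $|b^\pm_{kl}|\le C(1+|k|)^{1/2}$, it follows
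that
\[
|\Phi^\pm_N|\le C(N+1)a_N,
\]
where
\[
a_N=\sum_{N\le|k|\le N+1}
\bigl(\|u_k\|^2+\|L_ku_k\|^2+\|v_k\|^2+\|L_kv_k\|^2\bigr).
\]
Now $\sum a_N<\infty$, while the harmonic series diverges. Hence
$(N+1)a_N\to0$ along a subsequence, and the limit along it gives
\eqref{gr}.
\end{proof}

\section{Self-adjointness: proof of Theorem \ref{sa}}\label{self}

Let $\BB$ be either of the two operators. It is densely defined, and it
is symmetric by Lemma \ref{green}. It remains to check that every
$V\sim\{v_k\}\in\Dom\BB^*$ satisfies the conditions of Definition
\ref{def}.

Test $V$ against the elements with one non-zero component, taken from
$C_0^\infty(\R\setminus\{0,\pm1\})$. This shows that each $v_k$ is
piecewise $H^2$ and that $\BB^*V\sim\{L_kv_k\}$. In particular,
$\sum\|L_kv_k\|^2<\infty$. By \eqref{parts},
\[
\sum_l\sum_{o\in\{0,\pm1\}}[u_l'\ov{v_l}-u_l\ov{v'_l}](o)=0
\]
for every $U\in\Dom\BB$ with finitely many non-zero components. Fix $k$,
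let $\eta$ be as in section \ref{au}, and choose the following elements
$U\in\Dom\BB$.

\vskip0.1cm
1) $u_l=\delta_{lk}(x-1)\eta(x-1)$. This gives $[v_k](1)=0$.

2) $u_l=\bigl(\delta_{lk}+b^+_{lk}(x-1)_+\bigr)\eta(x-1)$. This gives
$[v_k'](1)=\sum_lb^+_{kl}v_l(1)$. The point $-1$ is treated in the same
way as the point $1$.

3) For $\BB=\BA_\a$, take $u_l=\delta_{lk}x\eta(x)$ and
$u_l=\delta_{lk}\eta(x)$. This gives $[v_k](0)=[v'_k](0)=0$. For
$\BB=\BA^\circ_\a$, take $u_l=\delta_{lk}x_\pm\eta(x)$. This gives
$v_k(0\pm)=0$.

\vskip0.1cm
Thus $V\in\Dom\BB$. \qed

\section{Difference of the resolvents: proof of Theorem \ref{tr}}\label{pr}

Put $\BR=(\BA_\a-\L)^{-1}$ and $\BR_\circ=(\BA^\circ_\a-\L)^{-1}$. Given
$F,G\in\GH$, apply \eqref{gr} to $U=\BR_\circ F\in\CD^\circ_\a$ and
$V=\BR^*G\in\CD_\a$. The left-hand side equals $(F,V)-(U,G)$, so
\begin{equation}\label{res}
\bigl((\BR-\BR_\circ)F,G\bigr)=
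\sum_k[(\BR_\circ F)'_k](0)\,\ov{(\BR^*G)_k(0)}.
\end{equation}

For $i,j\in\N$ the operators $(\BA^\circ_\a)^i\BR_\circ^i$ and
$\BA_\a^j(\BR^*)^j$ are bounded. By Lemma \ref{bv} and the Riesz
theorem, there are $f_{i,k},g_{j,k}\in\GH$ such that
\begin{align*}
[(\BR_\circ^iF)'_k](0)&=(F,f_{i,k}),&\|f_{i,k}\|&\le Cr_k^{3/4-i},\\
((\BR^*)^jG)_k(0)&=(G,g_{j,k}),&\|g_{j,k}\|&\le Cr_k^{1/4-j}.
\end{align*}
Hence, for any $p\in\N$, \eqref{res} implies that in the weak sense
\begin{equation}\label{sum}
\BR^p-\BR_\circ^p
=\sum_{i+j=p+1}\BR^{j-1}(\BR-\BR_\circ)\BR_\circ^{i-1}
=\sum_{i+j=p+1}\sum_k(\,\cdot\,,f_{i,k})\,g_{j,k}.
\end{equation}
Each term on the right has trace norm
$\|f_{i,k}\|\,\|g_{j,k}\|\le Cr_k^{1-i-j}=Cr_k^{-p}$. Since
$\sum_{k\in\N_0^2}r_k^{-3}<\infty$, for $p=3$ the series converges in
$\GS_1$. This proves Theorem \ref{tr}, and with it Theorem \ref{main}.
\qed

\section{General graphs and any number of oscillators}\label{gen}

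Let $\G$ have finitely many edges, of finite or infinite length. Adding
vertices of degree two, we may assume that there are no loops and that
the distinct points $o_1,\ldots,o_K$ are vertices. At these points we
impose continuity and \eqref{match}. At every other vertex we impose
either continuity and the Kirchhoff condition, or the Dirichlet
condition. Let $Y$ be a finite set of interior points of the edges.
Define $\BA_\a$ and $\BA^\circ_\a$ as in Definition \ref{def}, with
$k\in\N_0^K$, $r_k=\sum_i\nu_i^2(k_i+\frac12)$, and with the points of
$Y$ in place of $0$.

\begin{thm}\label{general}
The operators $\BA_\a$ and $\BA^\circ_\a$ are self-adjoint, and
\[
(\BA_\a-\L)^{-p}-(\BA^\circ_\a-\L)^{-p}\in\GS_1
\]
for all integers $p>K$ and all $\L\in\C\setminus\R$. Consequently, the
conclusion of Theorem \ref{main} holds for this pair.
\end{thm}

\begin{proof}
Lemma \ref{bv} holds at each $y\in Y$. In its proof one replaces
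$(-1,1)$ by an interval centred at $y$ which contains no vertex and no
other point of $Y$, and rescales $\eta$.

The estimate \eqref{sob} holds at $o_i$: take $I$ in an adjacent edge
and $h=\varepsilon r_k^{-1/2}$, with a small fixed $\varepsilon$. The
matrix $b$ attached to $o_i$ has the same form as $b^\pm$, acting on the
index $k_i$. So the contribution of $o_i$ to Green's formula is
estimated exactly as $\Phi^\pm_N$ was. The other vertices contribute
nothing. This gives \eqref{gr}, with an additional sum over $y\in Y$.

In section \ref{self}, step 3 applies at the points of $Y$. Near a
vertex, let $t_e$ be the function equal to the distance from the vertex
on the adjacent edge $e$, and to zero on the other edges. With a cut-off
of small support, use $t_e-t_{e'}$ in place of $x-1$ in step 1, and
$t_e$ in place of $(x-1)_+$ in step 2. A Kirchhoff vertex is the case
$b=0$. At a Dirichlet vertex use $t_e$ in place of $x_\pm$ in step 3.
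This proves self-adjointness.

Finally, \eqref{sum} holds with an additional sum over $y\in Y$, and
$\sum_{k\in\N_0^K}r_k^{-p}<\infty$ for $p>K$. It remains to apply
Proposition \ref{kato}.
\end{proof}

If $\G$ is a circle and $Y$ has one point between each two neighbouring
oscillators, Theorem \ref{general} gives, after scaling, the existence
and completeness assumed in \cite[section III.A]{G}.

\end{document}
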